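\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\DPC}{\textsc{DiscretePizzaCutting}}

\title{Sharing a pizza, one ingredient at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two friends order a pizza with $2n$ toppings, each of which is a finite set of points.
With $n$ straight cuts, handing out the pieces in chessboard fashion, they can always halve every topping.
Schnider proved that finding the cuts is PPA-complete.
The difficult part is containment in PPA, which he obtains by moving the points from a special position to the given one and repairing the cuts whenever three points become collinear.

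We give a simpler proof in which the points never move.
The cuts start out through one chosen point of each topping and are then rotated according to a single rule.
One degree count shows that this leads to a solution and places the problem in PPA.
\end{abstract}

\section{Introduction}

\subsection{Mass partitions}

By the Ham-Sandwich theorem \cite{ST}, one line is enough to bisect two masses in the plane.
With several lines one can hope for more: color the cells of the arrangement like a chessboard, and ask that the black cells and the white cells each hold half of every mass.
Barba, Pilz and Schnider \cite{BPS} showed that two lines suffice for four masses, and Hubard and Karasev \cite{HK} showed that $n$ lines suffice for $2n$ masses.
We are concerned with the version for point sets.

\begin{definition}[Bisection by an arrangement]
Let $A$ be an arrangement of $n$ oriented lines, given by non-constant affine functions $f_1,\ldots,f_n$.
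Its \emph{sign function} is $\sigma_A(x):=\sgn(f_1(x)\cdots f_n(x))$.
We say that $A$ \emph{bisects} a finite set $X$ if $\sigma_A$ takes each of the values $+1$ and $-1$ on exactly $\lfloor |X|/2\rfloor$ points of $X$.
\end{definition}

Changing orientations can only replace $\sigma_A$ by $-\sigma_A$, which will never matter.
Point sets are in \emph{general position} if they are pairwise disjoint and no three points of their union are collinear.

\begin{theorem}[Discrete planar pizza cutting theorem \cite{HK,Schnider}]\label{thm:pizza}
For any $2n$ finite point sets in general position in the plane, some arrangement of $n$ lines bisects all of them.
\end{theorem}

\begin{definition}[\DPC{} \cite{Schnider}]
Given $2n$ finite sets $P_1,\ldots,P_{2n}\subset\mathbb{Q}^2$ in general position, find an arrangement of $n$ lines that bisects every $P_i$.
\end{definition}

\subsection{Algorithms and complexity}

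Papadimitriou's class PPA \cite{Papadimitriou} consists of the total search problems that reduce in polynomial time to \textsc{Leaf}.
In this problem, a graph of maximum degree at most $2$ on the bit strings of a given length is described by a circuit that lists the neighbors of a vertex.
The all-zero string is a leaf, that is, it has degree $1$, and the task is to find another leaf.
The only outside result that we use is the following, and it is needed for hardness alone.

\begin{theorem}[Filos-Ratsikas and Goldberg \cite{FG}]\label{thm:necklace}
The following problem, \textsc{NecklaceSplitting}, is PPA-complete.
Given a string of beads of $n$ colors, with an even number of beads of each color, cut it in at most $n$ places and distribute the pieces to two people so that both get half of each color.
\end{theorem}

Schnider \cite{Schnider} proved that \DPC{} is PPA-complete as well.
His containment proof is an elementary version of the argument of Hubard and Karasev.
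It deforms well-separated point sets, whose bisections can be counted, into the input, and follows the bisections as they change, appear and disappear at collinear triples.
Hubard and Sober\'on \cite{HS} extended this deformation argument to higher dimensions and to families of parallel hyperplanes, and Blagojevi\'c et al.~\cite{BBKK} gave an existence proof by equivariant obstruction theory.
Deligkas, Fearnley and Melissourgos \cite{DFM} proved PPA-completeness for approximate bisections, where containment for straight cuts is deduced from Schnider's result.
We know of no earlier containment proof that avoids the deformation.

\subsection{Our contributions}

We give a new proof that \DPC{} is PPA-complete.
For containment, we reduce directly to \textsc{Leaf}, using a graph whose vertices are sets of $n$ disjoint pairs of input points.
There are no well-separated sets and no Ham-Sandwich cuts.
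There is no motion of the points that has to be made generic, and there are no degenerate configurations to analyze.
We also do not need the extension of PPA to vertices of exponential degree.
All of this is replaced by the rule \eqref{eq:rule} and the degree count in Lemma~\ref{lem:degree}, which are the new part of this work.

The other ingredients are known.
Working with sets of odd size, and drawing the parity from the number of perfect matchings on $2n$ elements, goes back to \cite{HK}.
Rotating a line until it meets a new point is the repair step in \cite{Schnider}.
The way we pair up perfect matchings and the hardness reduction are also from \cite{Schnider}; we include their short proofs.
Our path has the general shape of classical pivoting arguments.
It treats a missing and a duplicated color as Lemke and Howson \cite{LH} treat labels, and it moves up and down through a sequence of levels as in the constructive proofs of Tucker's lemma \cite{FT} and of necklace splitting \cite{Meunier}.

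Section~\ref{sec:hardness} proves hardness, and Section~\ref{sec:containment} proves Theorem~\ref{thm:pizza} and containment.

\section{Hardness}\label{sec:hardness}

Following \cite{Schnider}, we put two copies of a necklace on a parabola.

\begin{lemma}\label{lem:hard}
\DPC{} is PPA-hard.
\end{lemma}

\begin{proof}
We reduce from \textsc{NecklaceSplitting}.
Number the beads $1,\ldots,N$ and let $\gamma(t):=(t,t^2)$.
If bead $t$ has color $i$, put $\gamma(t)$ into $P_i$ and $\gamma(N+t)$ into $P_{n+i}$.
These $2n$ sets are in general position.
Let $f_1,\ldots,f_n$ bisect them.
As all sets have even size, the polynomial $F(t):=\prod_k f_k(\gamma(t))$ is non-zero at $1,\ldots,2N$.
Its degree is at most $2n$, so one of the sequences $F(1),\ldots,F(N)$ and $F(N+1),\ldots,F(2N)$ changes sign at most $n$ times.
Cutting the necklace at these changes and distributing the pieces by sign halves every color.
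\end{proof}

\section{Containment}\label{sec:containment}

We first describe the idea.
Suppose that all sets have odd size, and choose one point in each of them, its \emph{root}.
It is trivial to find $n$ lines through the $2n$ roots.
For one set after the other, we now trade the constraint ``the root of $P_j$ is on a line'' for the constraint ``$P_j$ is bisected''.
Both constraints hold a point of the set on a line.
So while $P_j$ is being traded, the other sets hold $2n-1$ points, and one line is free to rotate.
We let it rotate as long as \emph{the root of $P_j$ is on the minority side of $P_j$}.
This can end in two ways: the root reaches a line, or the two sides become tied.
These are exactly the old and the new constraint, and we continue with $P_{j-1}$ or with $P_{j+1}$, respectively.

\subsection{A pivoting proof of the discrete pizza cutting theorem}

We start with a standard reduction, see e.g.\ \cite{Matousek,Schnider}.

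\begin{lemma}\label{lem:odd}
For Theorem~\ref{thm:pizza} and for containment in PPA, it suffices to consider sets of odd size.
\end{lemma}

\begin{proof}
An empty set imposes no condition, so we may replace it by a single new point in general position.\footnote{If there are $m$ points so far, one of the points $(t,t^2)$ with $t\in\{0,\ldots,m^2\}$ will do.}
Then remove one point $q_i$ from each set $P_i$ of even size, and let $A$ bisect the resulting odd sets.
Each of them has exactly one point $p_i$ on the lines of $A$.
By general position, $n$ lines can cover these $2n$ points only if each line contains two of them and no other input point, and no $p_i$ lies on two lines.

For each line $f$, take an affine function $g$ with freely prescribed values in $\{-1,0,1\}$ at its two points, and replace $f$ by $f+\varepsilon g$.
Choose a rational $\varepsilon>0$ such that $f+\varepsilon g$ is non-constant and $\varepsilon|g(x)|<|f(x)|$ at all other input points $x$.
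In this way we can, in polynomial time, give the points $p_i$ any signs we like without affecting the other input points.
Give $p_i$ the sign opposite to that of $q_i$ if $|P_i|$ is even, and sign $0$ otherwise.
Now all the original sets are bisected.
\end{proof}

From now on, all $|P_i|$ are odd.
Let $P:=P_1\cup\cdots\cup P_{2n}$, and say that the points of $P_i$ have \emph{color} $i$.
If all sets are singletons, any $n$ lines covering $P$ are a solution, so we assume $|P|\geq 2n+2$.
Fix an arbitrary \emph{root} $r_i\in P_i$ of each color.
For a function $\sigma\colon P\to\{-1,0,1\}$, put
\[
u_i(\sigma):=\sum_{x\in P_i}\sigma(x)
\qquad\text{and}\qquad
v_i(\sigma):=\sigma(r_i).
\]
Since $|P_i|$ is odd,
\begin{equation}\label{eq:zero}
\text{if $u_i(\sigma)=0$ or $v_i(\sigma)=0$, then $\sigma$ has a zero of color $i$.}
\end{equation}
We now define a graph $G$.

\medskip\noindent
\textbf{The vertices.}
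A \emph{matching} is a set $M$ of $n$ disjoint pairs of points of $P$, of arbitrary colors.
The matchings are the vertices of $G$.
We identify $M$ with the $n$ lines spanned by its pairs, oriented arbitrarily.
By general position, the zeros of $\sigma_M$ in $P$ are exactly the $2n$ matched points.
Call $M$
\begin{itemize}
\item \emph{initial} if $v_i(\sigma_M)=0$ for all $i$, and
\item \emph{bisecting} if $u_i(\sigma_M)=0$ for all $i$.
\end{itemize}
In both cases, \eqref{eq:zero} shows that $M$ has exactly one matched point of each color.
So the initial matchings are the perfect matchings of the roots, and a bisecting matching does bisect every $P_i$.

\medskip\noindent
\textbf{The edges.}
Let $p$ be a matched point of $M$, with partner $c$.
Rotate the line $cp$ about $c$, in either direction, until it first meets an unmatched point $p'$.
Matched points that it passes on the way are ignored.
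The point $p'$ is unique by general position, and replacing $p$ by $p'$ gives a matching $M'$.
We call this motion a \emph{pivot} from $M$ to $M'$ that \emph{releases} $p$.

Strictly between the start and the end of the motion, the $2n-1$ matched points other than $p$ stay on their lines, and no further point of $P$ touches a line.
Hence the arrangement has one and the same sign function $\tau$ on $P$ during this time.
It arises from $\sigma_M$ by changing the value at $p$ from $0$ to some $s\in\{-1,1\}$, and the two directions of rotation give the two values of $s$.
We can thus denote the $4n$ pivots at $M$ by $(p,s)$.
They lead to distinct matchings: there are at least two unmatched points, so the two directions stop at different points $p'$.

A pivot is \emph{admissible of type $j$}, where $1\leq j\leq 2n$, if its sign function $\tau$ satisfies
\begin{equation}\label{eq:rule}
u_i(\tau)=0\ \text{ for } i<j,
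\qquad
u_j(\tau)\,v_j(\tau)<0,
\qquad
v_i(\tau)=0\ \text{ for } i>j.
\end{equation}
We join $M$ to $M'$ if an admissible pivot of some type leads from $M$ to $M'$.
The reversed motion is a pivot from $M'$ to $M$ with sign function $\pm\tau$, and \eqref{eq:rule} is invariant under $\tau\mapsto-\tau$.
So $G$ is an undirected graph, and the degree of $M$ is the number of admissible pivots at $M$.

\begin{lemma}\label{lem:degree}
A matching has degree $1$ in $G$ if it is initial or bisecting but not both, degree $0$ if it is both, and degree $0$ or $2$ if it is neither.
\end{lemma}

\begin{proof}
Fix a matching $M$ and write $u_i:=u_i(\sigma_M)$ and $v_i:=v_i(\sigma_M)$.
Passing from $\sigma_M$ to the sign function of a pivot changes these numbers only for the color of the released point.
By \eqref{eq:zero}, the $2n-1$ points that stay matched in an admissible pivot of type $j$ consist of exactly one point of each color other than $j$.
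So, outside of the following two cases, $M$ has degree $0$ and is neither initial nor bisecting.

\medskip\noindent
\textbf{Case 1: a color $j$ has no matched point, a color $i$ has two, and all others have one.}
Then $M$ is neither initial nor bisecting.
An admissible pivot $(p,s)$ must have type $j$ and release a point of color $i$, which leaves two choices for $p$ and two for $s$.
The conditions in \eqref{eq:rule} for the colors other than $i$ do not depend on these choices.
If $i<j$, the condition for color $i$ is $u_i+s=0$; it does not depend on $p$ and holds for at most one $s$.
If $i>j$, the condition is that the point of color $i$ that stays matched is the root; it does not depend on $s$ and holds for at most one $p$.
Either way, the degree is $0$ or $2$.

\medskip\noindent
\textbf{Case 2: every color $i$ has exactly one matched point $p_i$.}
Let $a$ be the first index with $u_a\neq0$, or $a=2n+1$ if $M$ is bisecting.
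Let $b$ be the last index with $v_b\neq0$, or $b=0$ if $M$ is initial.
An admissible pivot of type $j$ must be of the form $(p_j,s)$.
For such a pivot, the conditions in \eqref{eq:rule} for the colors other than $j$ say precisely that $b\leq j\leq a$.
The condition for color $j$ is $(u_j+s)v_j<0$ if $v_j\neq 0$.
If $v_j=0$, then $p_j=r_j$, and the condition is $(u_j+s)s<0$.
As $u_j$ is even, $u_j+s$ has the sign of $u_j$ whenever $u_j\neq0$.
The condition for color $j$, and the number of signs $s$ that satisfy it, are therefore as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|rl|rl}
 & \multicolumn{2}{c|}{v_j=0} & \multicolumn{2}{c}{v_j\neq0}\\ \hline
u_j=0 & s^2<0: & \text{none} & s\,v_j<0: & \text{one}\\
u_j\neq0 & u_j\,s<0: & \text{one} & u_jv_j<0: & \text{none or two}
\end{array}
\]
If $b\geq a$, then $M$ is neither initial nor bisecting.
Only $j=a=b$ can contribute, so the degree is $0$ or $2$.
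If $b<a$, the types strictly between $b$ and $a$ contribute nothing.
Type $b$ contributes one edge unless $M$ is initial, and type $a$ contributes one edge unless $M$ is bisecting.
\end{proof}

It remains to pair up all initial matchings but one, which we do as in \cite{Schnider}.
Let
\[M_0:=\{\{r_1,r_2\},\ldots,\{r_{2n-1},r_{2n}\}\}.\]
For an initial matching $M\neq M_0$, take the smallest $k$ with $\{r_{2k-1},r_{2k}\}\notin M$, and let $M^*$ arise by exchanging the partners of $r_{2k-1}$ and $r_{2k}$.
Then $M^*$ is an initial matching, different from $M$ and $M_0$, with the same $k$.
Thus $M^{**}=M$.
Let $G^*$ be $G$ together with all edges $\{M,M^*\}$.
These edges are new, because a pivot changes the set of matched points.

\begin{proof}[Proof of Theorem~\ref{thm:pizza}]
If $M_0$ is bisecting, we are done, so assume that it is not.
Going from $G$ to $G^*$ adds one edge at each initial matching other than $M_0$, and none elsewhere.
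By Lemma~\ref{lem:degree}, the graph $G^*$ has maximum degree at most $2$, and its leaves are exactly $M_0$ and the bisecting matchings.
Hence the path that starts at $M_0$ ends at a bisecting matching.
\end{proof}

\subsection{Containment in PPA}

\begin{lemma}\label{lem:ppa}
\DPC{} is in PPA.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:odd}, and output $M_0$ if it is bisecting.
Otherwise, $G^*$ is the required instance of \textsc{Leaf}.
Encode a matching by the sorted list of its sorted pairs of point indices, using $2n\lceil\log_2|P|\rceil$ bits, and add the code of $M_0$ bitwise, so that $M_0$ becomes the all-zero string.
Strings that encode no matching are isolated vertices.
To list the neighbors of $M$, compute $\sigma_M$, test \eqref{eq:rule} for the $4n$ pivots, and find the point $p'$ of each admissible pivot by comparing slopes around $c$.
Add $M^*$ if $M\neq M_0$ is initial.
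This takes polynomial time, and we have just seen that every leaf other than $M_0$ is a solution.
\end{proof}

Lemmas~\ref{lem:hard} and~\ref{lem:ppa} together give Schnider's theorem.

\begin{corollary}
\DPC{} is PPA-complete.
\end{corollary}

\section{Conclusion}

The proof uses very little geometry: essentially only that a released point can be sent to either side, and that a pivot can be reversed.
Both facts hold for $nd$ sets in general position in $\mathbb{R}^d$, if pairs are replaced by blocks of $d$ points and a hyperplane rotates about the $d-1$ points of its block that stay.
Lemma~\ref{lem:degree} then holds with the same proof.
For sets of odd size, the number of bisections by $n$ hyperplanes thus has the same parity as the number of partitions of the $nd$ roots into blocks of size $d$.
This recovers the parity statement behind \cite{HK}, where the latter number is shown to be odd if $d$ is a power of two.
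When it is even, the argument gives no solution, and there need not be one: Hubard and Sober\'on \cite{HS} found six measures in $\mathbb{R}^3$ that no two planes bisect.

\end{document}
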